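\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\co}{\mathscr O}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Dc}{\mathbf D_{\mathrm c}^+}
\newcommand{\bL}{\mathbf L}
\newcommand{\Hr}{\mathrm H}
\newcommand{\bv}{\mathbf v}
\newcommand{\dd}{\mathrm d}
\newcommand{\sh}{^{\#}}
\newcommand{\iso}{\xrightarrow{\,\sim\,}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trc}{Trc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Transitivity of Verdier's isomorphism via flat base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
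Nayak and Sastry proved that Verdier's isomorphism, which identifies the relative dualizing complex of a smooth map with its top differential forms, is compatible with composition of smooth maps of noetherian formal schemes. Their proof passes through non-flat base change, residues and local duality. We give a short proof that uses only flat base change and the Koszul complex. We then deduce the formulas (R1)--(R10) for the associated residue symbol.
\end{abstract}

\maketitle

Every scheme in this paper is noetherian. Up to the end of Section~\ref{s:trans}, ``scheme'' means formal scheme, ordinary schemes being a special case. The category $\bbG$ consists of the composites of open immersions and pseudo-proper maps. It contains all separated finite-type maps of ordinary schemes, and for these the functor $f\sh$ below is the usual $f^!$. We write $\Dc(X)$ for the derived category of bounded-below complexes with coherent cohomology. Tensor products of complexes are derived and obey the Koszul sign rule, so that $\co[m]\otimes E=E[m]$ with no sign. For a smooth map $f$ of relative dimension $r$ we put $\omega_f=\Omega^r_f$. For a sequence of functions $x$ we put $\dd x=\dd x_1\wedge\dots\wedge\dd x_r$. A function and its pull-backs are often denoted by the same letter.

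\section{\bf Introduction}

In Deligne's approach to Grothendieck duality the twisted inverse image is produced by adjunction and gluing, and differential forms enter only afterwards. For a smooth map $f\colon X\to Y$ of relative dimension $r$ they enter through an isomorphism
\[
\bv_f\colon \omega_f[r]\iso f\sh\co_Y,
\]
which Verdier extracted from the diagonal of $f$ \cite[Thm.\,3]{V}. Any two composable maps in $\bbG$, smooth or not, also have a transitivity map
\[
\chi_{[g,f]}\colon \bL f^*g\sh\co_Z\otimes f\sh\co_Y\longrightarrow (gf)\sh\co_Z .
\]
Whether Verdier's isomorphisms respect composition was asked in the introduction to \cite{AJL2}. The answer is the main theorem of Nayak and Sastry \cite[Thm.\,7.2.4]{NS2}.

\begin{thm*}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be smooth maps of formal schemes in $\bbG$. Under $\bv_g$, $\bv_f$ and $\bv_{gf}$, the map $\chi_{[g,f]}$ becomes the map $f^*\nu\otimes\mu\mapsto\mu\wedge f^*\nu$ on differential forms.
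\end{thm*}

Our purpose is to prove this directly, in the same generality. The proof is in Section~\ref{s:trans}, and it needs only the two lemmas of Sections~\ref{s:prelim} and~\ref{s:verdier}.

\subsection{Earlier work}
The proof in \cite{NS2} identifies $\chi_{[g,f]}$ by its effect on residues. Residues along sections are computed first, using Sastry's theorem on non-flat base change \cite{S} and a \v Cech calculation on projective space. Power series rings are then handled by local duality and the abstract Fubini theorem of \cite[\S8]{NS1}. The general case is reduced to this one by proving that $\bv$ and $\chi$ commute with completion. None of these results is used here.

For ordinary schemes there is a second body of work. Alonso, Jerem\'ias and Lipman prove transitivity for a fundamental class defined through Hochschild complexes, by a diagram chase that fills more than a third of \cite{AJL2}. Lipman and Neeman identify that class with $\bv_f$ when $f$ is smooth \cite{LN}; see also \cite{L3}. In the theory of \cite{RD} and \cite{C} the compatibility is built into the construction, but the isomorphism with forms is not defined by Verdier's recipe. For Verdier's isomorphism itself, Lipman's account \cite[\S1.2]{L2} refers to the work of Nayak and Sastry.

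\subsection{The method}
Let $V=X\times_ZY$, and let $\gamma\colon X\to V$ be the graph of $f$. We use the tower
\[
X\xrightarrow{\ \Delta\ }X\times_ZX\xrightarrow{\ 1\times f\ }V\longrightarrow X .
\]
Over $\gamma(X)$ the middle map is a projection $X\times_YX\to X$, and $\Delta$ is the diagonal of $f$. One would like to restrict to $\gamma(X)$, but $\gamma$ is not flat.

Instead, we use coordinates for $f$ to extend this diagonal to a section of $1\times f$ over an \'etale neighbourhood $W$ of $\gamma(X)$. \emph{The extended section is the graph of a flat map $W\to X$.} It is therefore a flat pull-back of the diagonal of $f$, and the definition of $\bv_f$ applies to it. What remains is the computation \eqref{eq:calc}.

This observation is the new point. The tower is familiar from six-functor formalisms, where arbitrary base change is available; see \cite[Ch.\,1]{Ay}. We keep track of maps in the bivariant notation of Fulton and MacPherson \cite{FM}, which \cite{AJL2} also uses in duality theory. Lemma~\ref{lem:koszul} is known (see \cite[\S\S2.5--2.6]{C}, \cite[App.\,C]{NS1}, \cite{L2}), and we include its proof.

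\subsection{Residues}
Along with the theorem, \cite{NS2} obtains the formulas (R1)--(R10) of \cite[III, \S9]{RD} for Verdier's residues, and a characterisation of $\bv_f$ by residues along sections. Sections~\ref{s:appl} and~\ref{s:res} deduce these from the theorem, again without \cite{S}. The proofs of (R5) and (R6) use the determinant of Tate \cite{T} and Scheja--Storch \cite{SS}, as does the proof of (R6) in \cite{NS2}. The deformations used for (R7) and (R9) are familiar devices in the theory of residues. We do not revisit the comparison in \cite{NS2} with the Kunz--Lipman trace and regular differentials.

\section{\bf Preliminaries}\label{s:prelim}

\subsection{Duality and flat base change}\label{ss:duality}
We assume the following foundations. They are due to Alonso, Jerem\'ias and Lipman for pseudo-proper maps \cite[6.1, 8.1, 8.3.3]{AJL1} and to Nayak for $\bbG$ \cite[\S7]{N}. They are collected in \cite[\S3, A.1.1, App.\,B]{NS1}. For ordinary schemes see \cite[4.8.1, 4.8.3]{L1}.

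\begin{enumerate}
\item[(D1)] Each $f\colon X\to Y$ in $\bbG$ has a triangulated functor $f\sh\colon\Dc(Y)\to\Dc(X)$. These form a pseudofunctor, whose isomorphisms $f\sh g\sh\cong(gf)\sh$ commute with shifts. On open immersions it is the pseudofunctor $(-)^*$.

\item[(D2)] On finite maps, and in particular on closed immersions, $(-)\sh$ is pseudofunctorially right adjoint to $(-)_*$. We write $c^\flat\colon f_*E\to F$ for the adjoint of $c\colon E\to f\sh F$.

\item[(D3)] For a cartesian square
\[
\xymatrix{X'\ar[r]^{v}\ar[d]_{f'}&X\ar[d]^f\\ Y'\ar[r]_u&Y}
\]
with $f$ in $\bbG$ and $u$ (hence $v$) flat, there is an isomorphism of triangulated functors $\beta\colon v^*f\sh\iso f'{}\sh u^*$. It is transitive for horizontal and vertical composition of squares. If $f$ is finite, it is adjoint to $f'_*v^*f\sh\cong u^*f_*f\sh\to u^*$. If $u$ or $f$ is an open immersion, it is the evident isomorphism given by (D1).
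\end{enumerate}

We also recall the definition of the transitivity map \cite[\S7.2]{NS1}, \cite[\S4.9]{L1}. It starts from maps $\chi^f(F)\colon\bL f^*F\otimes f\sh\co_Y\to f\sh F$. For pseudo-proper $f$, this map is adjoint to the projection isomorphism followed by the trace. For an open immersion it is the identity. In general it is obtained by composing along a factorisation of $f$. By construction $\chi^f$ is a morphism of triangulated functors, and $\chi^f(\co_Y)$ is the identity. The map $\chi_{[g,f]}$ is $\chi^f(g\sh\co_Z)$ followed by $f\sh g\sh\cong(gf)\sh$.

All these data commute with restriction to open subschemes of the source and target. So does everything built from them below.

\subsection{Smooth maps}
A map $f\colon X\to Y$ is smooth if it is formally smooth and of pseudo-finite type. It is \'etale if, in addition, $\Omega^1_f=0$. We use these standard facts \cite[\S2.6]{LNS}, \cite{AJP}.

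Smooth maps are flat, and are stable under composition and base change. Locally on $X$, a smooth map has \emph{coordinates}: functions $x=(x_1,\dots,x_r)$ that define an \'etale map $X\to\bbA^r_Y$. The $\dd x_i$ are then a basis of $\Omega^1_f$. The diagonal of a separated smooth map is a regular closed immersion with conormal sheaf $\Omega^1_f$, the form $\dd x_i$ corresponding to $p_2^*x_i-p_1^*x_i$. The diagonal of a separated \'etale map is open and closed.

\subsection{Classes and products}
For $f\colon X\to Y$ in $\bbG$, put
\[
\Hr^n(f)=\Hom(\co_X[-n],f\sh\co_Y)=\Hr^n(X,f\sh\co_Y).
\]
Thus $\Hr^0(1_X)=\Gamma(X,\co_X)$. For $g\colon Y\to Z$ in $\bbG$, $a\in\Hr^m(g)$ and $b\in\Hr^n(f)$, the \emph{product} $a\cdot b\in\Hr^{m+n}(gf)$ is the composite
\[
\co_X[-m-n]\xrightarrow{b[-m]}(f\sh\co_Y)[-m]\cong f\sh(\co_Y[-m])\xrightarrow{f\sh a}f\sh g\sh\co_Z\cong(gf)\sh\co_Z .
\]
It is bilinear over functions, and it is associative by (D1). Since $\chi^f$ is natural and is the shift isomorphism on $\co_Y[-m]$, we have
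\begin{equation}\label{eq:chi}
a\cdot b=\chi_{[g,f]}\circ(\bL f^*a\otimes b).
\end{equation}

In the situation of (D3), the \emph{pull-back} of $b\in\Hr^n(f)$ is the composite of $v^*(b)$ with $\beta$. We denote it by $u^*b\in\Hr^n(f')$. The two transitivity properties of $\beta$ give
\begin{equation}\label{eq:rules}
(uu')^*b=u'^*u^*b,\qquad z^*(a\cdot b)=z^*a\cdot u^*b,
\end{equation}
where in the second formula $z\colon Z'\to Z$ is flat and $u$ is its base change to $Y$. Since $\beta$ is invertible, \emph{$u^*$ is bijective whenever $v$ is an isomorphism}.

\subsection{Koszul classes}
Let $i\colon Z\to P$ be a regular closed immersion of codimension $r$, with ideal $I$. A \emph{frame} for $i$ is a sequence $t=(t_1,\dots,t_r)$ of sections of $I$ that induces a basis of $I/I^2$. A frame is a regular sequence at the points of $Z$. By Nakayama's lemma it generates $I$ on a neighbourhood of $Z$. Passing to that neighbourhood does not change $\Hr^r(i)$, so we may assume that $t$ generates $I$.

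Let $K(t)=K(t_1)\otimes\dots\otimes K(t_r)$, where $K(t_l)$ is the complex $\co_P\xrightarrow{t_l}\co_P$ in degrees $0$ and $1$. There are maps of complexes
\[
i_*\co_Z[-r]\xleftarrow{\ \epsilon_t\ }K(t)\xrightarrow{\ \pi_t\ }\co_P .
\]
Here $\pi_t$ is the identity in degree $0$, and the quasi-isomorphism $\epsilon_t$ is reduction modulo $I$ in degree $r$. Define $[t]=[t]_i\in\Hr^r(i)$ by
\[
[t]^\flat=\pi_t\circ\epsilon_t^{-1}.
\]
The fundamental local isomorphism $(\wedge^rI/I^2)^*[-r]\iso i\sh\co_P$ sends the generator dual to $t_1\wedge\dots\wedge t_r$ to $[t]$. This is the normalisation of \cite[App.\,C]{NS1}. Replacing every $[t]$ by $(-1)^r[t]$ would affect none of our results.

\begin{lem}\label{lem:koszul}
\textup{(a)} If $t$ is a frame for $i$ and $u\colon P'\to P$ is flat, then $u^*t$ is a frame for the base change of $i$, and $u^*[t]=[u^*t]$.

\textup{(b)} Let $Z\xrightarrow{j}Y\xrightarrow{i}P$ be regular closed immersions. If $s$ is a frame for $i$ and $(s,t)$ is a frame for $ij$, then $[s,t]_{ij}=[s]_i\cdot[i^*t]_j$.
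\end{lem}

\begin{proof}
The complex $K(t)$ and the maps $\epsilon_t$, $\pi_t$ commute with $u^*$. So (a) follows from the description of $\beta$ for finite maps.

For (b), shrink $P$ around $Z$ so that both frames generate their ideals. Let $m$ and $n$ be the lengths of $s$ and $t$, and put $\bar t=i^*t$. We have $K(s,t)=K(s)\otimes K(t)$ and $i_*\co_Y[-m]\otimes K(t)=i_*K(\bar t)[-m]$. This gives a commutative diagram of complexes
\[
\xymatrix@C=3.5em{
K(s,t)\ar[r]^-{\epsilon_s\otimes1}\ar[d]_{1\otimes\pi_t}
& i_*K(\bar t)[-m]\ar[r]^-{\epsilon_{\bar t}}\ar[d]^{\pi_{\bar t}}
& (ij)_*\co_Z[-m-n]\\
K(s)\ar[r]^-{\epsilon_s}\ar[d]_{\pi_s}& i_*\co_Y[-m]\\
\co_P
}
\]
whose horizontal arrows are quasi-isomorphisms. The top row is $\epsilon_{s,t}$ and the left column is $\pi_{s,t}$. Hence $[s,t]^\flat=[s]^\flat\circ i_*[\bar t\,]^\flat[-m]$. By (D2), the right side is $([s]\cdot[\bar t\,])^\flat$.
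\end{proof}

\section{\bf Verdier's isomorphism}\label{s:verdier}

\subsection{Definition}
Let $f\colon X\to Y$ in $\bbG$ be smooth of relative dimension $r$, with diagonal $\Delta$. Regard $p_1\colon X\times_YX\to X$ as the base change of $f$ along $f$. The fundamental local isomorphism and flat base change give an isomorphism
\begin{align*}
f\sh\co_Y\otimes\omega_f^{-1}[-r]&\iso\bL\Delta^*p_2^*f\sh\co_Y\otimes\Delta\sh\co_{X\times_YX}\\
&\xrightarrow{\ \beta\ }\bL\Delta^*p_1\sh\co_X\otimes\Delta\sh\co_{X\times_YX}\xrightarrow{\chi_{[p_1,\Delta]}}\co_X .
\end{align*}
Verdier's isomorphism $\bv_f\colon\omega_f[r]\iso f\sh\co_Y$ is the one that turns this into the evaluation pairing \cite[Thm.\,3]{V}, \cite[\S3.1]{NS2}. Like its ingredients, it is compatible with shrinking $X$ and $Y$. We also write $\bv_f$ for the induced bijection $\Gamma(X,\omega_f)\to\Hr^{-r}(f)$.

Suppose that $f$ has coordinates $x$. Then $\delta x=p_2^*x-p_1^*x$ is a frame for $\Delta$. By \eqref{eq:chi}, the definition says that $\bv_f(\dd x)$ is the unique class in $\Hr^{-r}(f)$ such that
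\begin{equation}\label{eq:verdier}
f^*\bv_f(\dd x)\cdot[\delta x]_\Delta=1 .
\end{equation}

\subsection{Graphs of flat maps}
For a map $w\colon W\to X$, let $\Gamma_w=(1,w)\colon W\to W\times_YX$ be its graph. Put $\delta_wx=\pr_2^*x-\pr_1^*w^*x$.

\begin{lem}\label{lem:graph}
If $w$ is flat, then $\delta_wx$ is a frame for $\Gamma_w$, and
\[
(fw)^*\bv_f(\dd x)\cdot[\delta_wx]_{\Gamma_w}=1 .
\]
\end{lem}

\begin{proof}
Base change along $w$ turns $X\xrightarrow{\Delta}X\times_YX\xrightarrow{p_1}X$ into $W\xrightarrow{\Gamma_w}W\times_YX\to W$, and $\delta x$ into $\delta_wx$. Apply $w^*$ to \eqref{eq:verdier}, using \eqref{eq:rules} and Lemma~\ref{lem:koszul}(a).
\end{proof}

\section{\bf Transitivity for smooth maps}\label{s:trans}

\subsection{The main theorem}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be smooth maps in $\bbG$, of relative dimensions $m$ and $n$ respectively. There are two maps
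\[
\zeta_{g,f},\ \varphi_{g,f}\colon f^*\omega_g[n]\otimes\omega_f[m]\longrightarrow\omega_{gf}[m+n].
\]
The first is $\zeta_{g,f}=\bv_{gf}^{-1}\circ\chi_{[g,f]}\circ(f^*\bv_g\otimes\bv_f)$. The second is given in degree $-m-n$ by $f^*\nu\otimes\mu\mapsto\mu\wedge f^*\nu$.

\begin{thm}\label{thm:main}
We have $\zeta_{g,f}=\varphi_{g,f}$. In particular, for $\nu\in\Gamma(Y,\omega_g)$ and $\mu\in\Gamma(X,\omega_f)$,
\[
\bv_g(\nu)\cdot\bv_f(\mu)=\bv_{gf}(\mu\wedge f^*\nu).
\]
\end{thm}

\begin{proof}
Both maps go between line bundles placed in the same degree, so the question is local on $X$. We may therefore assume that $f$ has coordinates $x$ and $g$ has coordinates $y$. Then $(x,y)$ are coordinates for $h=gf$. Put $a=\bv_g(\dd y)$ and $b=\bv_f(\dd x)$. By \eqref{eq:chi}, we must show that $a\cdot b=\bv_h(\dd x\wedge\dd y)$.

\smallskip
{\bf Step 1: reduction to an identity on the graph of $f$.}
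Put $P=X\times_ZX$, $V=X\times_ZY$ and $q=1\times f$. In the diagram
\[
\xymatrix{
X\ar[r]^-{\Delta}\ar[dr]_{\gamma}&P\ar[r]^{p_2}\ar[d]^q&X\ar[d]^f\\
&V\ar[r]^{\rho}\ar[d]&Y\ar[d]^g\\
&X\ar[r]_h&Z
}
\]
the squares are cartesian, $\Delta$ is the diagonal of $h$, and $\gamma=\Gamma_f$. Consider the functions $s=p_2^*x-p_1^*x$ on $P$ and $t=\delta_fy$ on $V$. On $P$ we have $t=p_2^*y-p_1^*y$. So by \eqref{eq:verdier} for $h$, our goal is
\[
h^*(a\cdot b)\cdot[s,t]_\Delta=1 .
\]
Now $h^*(a\cdot b)=h^*a\cdot\rho^*b$ by \eqref{eq:rules}. Lemma~\ref{lem:graph}, applied to $g$ and the flat map $f$, gives $h^*a\cdot[t]_\gamma=1$. It therefore suffices to prove
\begin{equation}\label{eq:key}
\rho^*b\cdot[s,t]_\Delta=[t]_\gamma\qquad\text{in }\Hr^n(\gamma).
\end{equation}

\smallskip
{\bf Step 2: an \'etale neighbourhood of the graph.}
Let $W_0=X\times_{\bbA^m_Z}X$ be the zero scheme of $s$ in $P$. The restriction $u\colon W_0\to V$ of $q$ is a base change of the \'etale map $X\to\bbA^m_Y$. The restriction $w\colon W_0\to X$ of $p_2$ is a base change of the smooth map $X\to\bbA^m_Y\to\bbA^m_Z$. So both $u$ and $w$ are flat, and $\rho u=fw$.

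The closed subscheme $u^{-1}(\gamma(X))$ of $W_0$ is $X\times_{\bbA^m_Y}X$. Since $X\to\bbA^m_Y$ is \'etale and separated, this is the disjoint union of the diagonal and a closed subscheme $R$. Put $W=W_0\smallsetminus R$, and restrict $u$ and $w$ to $W$. The diagonal $j\colon X\to W$ is now the base change of $\gamma$ along $u$, and $wj=1_X$. In particular $u^*\colon\Hr^n(\gamma)\to\Hr^n(j)$ is bijective.

\smallskip
{\bf Step 3: pulling back to $W$.}
Since $P=V\times_YX$, base change along $u$ turns $X\xrightarrow{\Delta}P\xrightarrow{q}V$ into
\[
X\xrightarrow{\ (j,1)\ }W\times_YX\xrightarrow{\ \pr_1\ }W,
\]
and $(j,1)=\Gamma_w\circ j$. On $W$ we have $p_1^*x=w^*x$, so $s$ pulls back to $\delta_wx$. The functions $t$ come from $V$, so they pull back to functions that come from $W$. Hence
\begin{equation}\label{eq:calc}
\begin{aligned}
u^*\bigl(\rho^*b\cdot[s,t]_\Delta\bigr)
&=(fw)^*b\cdot[\delta_wx,t]_{\Gamma_wj}&&\text{by \eqref{eq:rules} and Lemma~\ref{lem:koszul}(a)}\\
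&=(fw)^*b\cdot[\delta_wx]_{\Gamma_w}\cdot[t]_j&&\text{by Lemma~\ref{lem:koszul}(b)}\\
&=[t]_j&&\text{by Lemma~\ref{lem:graph}}\\
&=u^*[t]_\gamma&&\text{by Lemma~\ref{lem:koszul}(a).}
\end{aligned}
\end{equation}
As $u^*$ is injective, this proves \eqref{eq:key}, and with it the theorem.
\end{proof}

\section{\bf Applications of transitivity}\label{s:appl}

From now on schemes are ordinary, and smooth and \'etale maps are separated and of finite type.

\subsection{Flat and \'etale base change}

\begin{lem}\label{lem:flat}
In the square of \textup{(D3)}, let $f$ be smooth, and let $\mu'$ be the pull-back of $\mu\in\Gamma(X,\omega_f)$. Then $u^*\bv_f(\mu)=\bv_{f'}(\mu')$.
\end{lem}

\begin{proof}
Working locally, we may assume that $\mu=\dd x$ for coordinates $x$. The graph of $v$ in $X'\times_YX=X'\times_{Y'}X'$ is the diagonal of $f'$. So Lemma~\ref{lem:graph} says that $u^*\bv_f(\dd x)$ satisfies \eqref{eq:verdier} for $f'$.
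\end{proof}

For ordinary schemes, (D1) and (D3) hold with \'etale maps in place of open immersions \cite[4.8.1, 4.8.3]{L1}. An \'etale map $e$ therefore has a class $1_e\in\Hr^0(e)$, and these classes are compatible with composition and flat pull-back. If $c\in\Hr^n(f)$ and $e'$ is the base change of $e$ along $f$, then
\begin{equation}\label{eq:etale}
1_e\cdot e^*c=c\cdot1_{e'} .
\end{equation}
The diagonal of $e$ has the empty frame, with class $1_\Delta$, and $e^*1_e\cdot1_\Delta=1$. Hence $\bv_e(1)=1_e$.

\subsection{The restriction formula}

\begin{thm}\label{thm:restr}
Let $i\colon X\to P$ be a closed immersion with frame $s=(s_1,\dots,s_d)$. Suppose that $p\colon P\to Y$ is smooth and that $f=pi$ is smooth of relative dimension $r$. Then for $\eta\in\Gamma(P,\Omega^r_p)$,
\[
\bv_p(\dd s\wedge\eta)\cdot[s]_i=\bv_f(i^*\eta).
\]
In particular, $\bv_p(\dd s)\cdot[s]_i=1$ if $i$ is a section of $p$.
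\end{thm}

\begin{proof}
First let $P=\bbA^d_Y$, with standard coordinates $S$, and let $i$ be the zero section. We may check that $\bv_p(\dd S)\cdot[S]=1$ after the faithfully flat base change $P\to Y$. Write $U$ for the coordinates on the new base. The translation $(U,S)\mapsto(U,S+U)$ of $P\times_YP$ preserves the relative form $\dd S$. It carries the zero section, with frame $S$, to the diagonal, with frame $S-U$. By Lemma~\ref{lem:flat}, the claim is thus \eqref{eq:verdier}.

The general case is local on $X$. So we may assume that $s$ generates the ideal of $X$ and extends to coordinates $(s,x)$ for $p$. Both sides vanish on multiples of the $\dd s_l$, so we may take $\eta=\dd x$. Let $e\colon P\to\bbA^{d+r}_Y$ be the \'etale map given by $(s,x)$, and let $(S,T)$ be the standard coordinates. Then $i$ is the base change along $e$ of the zero section of $\bbA^{d+r}_Y\to\bbA^r_Y$. Let $e'\colon X\to\bbA^r_Y$ be the induced map. Theorem~\ref{thm:main}, formula \eqref{eq:etale} and the first case give
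\begin{align*}
\bv_p(\dd s\wedge\dd x)\cdot[s]
&=\bv(\dd T)\cdot\bv(\dd S)\cdot1_e\cdot e^*[S]\\
&=\bv(\dd T)\cdot\bv(\dd S)\cdot[S]\cdot1_{e'}
=\bv(\dd T)\cdot1_{e'}=\bv_f(\dd x).\qedhere
\end{align*}
\end{proof}

\section{\bf The residue symbol}\label{s:res}

\subsection{Definition and statements}
Let $k\colon X'\to X$ be finite, let $f\colon X\to Y$ be in $\bbG$, and let $c\in\Hr^n(fk)$. Using the adjunction for $k$, define $k_*c\in\Hr^n(f)$ to be the composite
\[
\co_X[-n]\longrightarrow k_*\co_{X'}[-n]\xrightarrow{\ c^\flat\ }f^!\co_Y .
\]
By (D2), this operation is transitive in $k$, and $k_*(a\cdot c)=a\cdot k_*c$.

Now let $f$ be smooth of relative dimension $r$. Let $t=(t_1,\dots,t_r)$ be functions whose zero scheme $i\colon Z\to X$ is finite over $Y$. Then $t$ is a frame for $i$, and $h=fi$ is flat \cite[11.3.8]{EGA}. For $\mu\in\Gamma(X,\omega_f)$ put
\begin{gather*}
\lambda_{\mu,t}=(\bv_f(\mu)\cdot[t])^\flat\colon h_*\co_Z\longrightarrow\co_Y,\\
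\Res_{X/Y}[\mu;t]=\lambda_{\mu,t}(1)=h_*(\bv_f(\mu)\cdot[t]).
\end{gather*}
By \eqref{eq:chi}, this is the symbol of \cite[\S10.1]{NS2}. For a function $\phi$ we have $\Res[\phi\mu;t]=\lambda_{\mu,t}(\phi|_Z)$. For positive integers $n=(n_1,\dots,n_r)$ we write $t^n$ for the sequence $(t_1^{n_1},\dots,t_r^{n_r})$.

\begin{thm}\label{thm:res}
The residue symbol has the following properties.
\begin{enumerate}
\item[(R1)] If $t'_l=\sum_ju_{lj}t_j$ and the zero scheme of $t'$ is finite over $Y$, then $\Res[\mu;t]=\Res[\det(u)\mu;t']$.

\item[(R2)] If $e\colon X'\to X$ is \'etale and $e^{-1}(Z)\to Z$ is finite, with locally constant rank $\varrho$, then $\Res_{X'/Y}[e^*\mu;e^*t]=\lambda_{\mu,t}(\varrho)$.

\item[(R3)] If $X\subset P$, $s$ and $\eta$ are as in Theorem~\textup{\ref{thm:restr}}, $s$ cuts out $X$, and $t$ is lifted to $P$, then $\Res_{P/Y}[\dd s\wedge\eta;s,t]=\Res_{X/Y}[\eta|_X;t]$.

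\item[(R4)] Let $g\colon Y\to S$ be smooth of relative dimension $d$, and let $s=(s_1,\dots,s_d)$ cut out a subscheme of $Y$ finite over $S$. For $\nu\in\Gamma(Y,\omega_g)$,
\[
\Res_{Y/S}\bigl[\Res_{X/Y}[\mu;t]\,\nu;s\bigr]=\Res_{X/S}[\mu\wedge f^*\nu;t,f^*s].
\]

\item[(R5)] The symbol commutes with every base change $Y'\to Y$.

\item[(R6)] $\Res[\phi\,\dd t;t]=\Trc_{Z/Y}(\phi|_Z)$, the trace of multiplication by $\phi$.

\item[(R7)] $\Res[\dd t;t^n]=0$ unless $n=(1,\dots,1)$.

\item[(R8)] The map $\mu\mapsto\lambda_{\mu,t}$ induces an isomorphism from $h_*i^*\omega_f$ to the dual of $h_*\co_Z$. So $\mu|_Z=0$ exactly when, locally, $\Res[\phi\mu;t]=0$ for all $\phi$.

\item[(R9)] For $\eta\in\Gamma(X,\Omega^{r-1}_f)$,
\[
\Res[\dd\eta;t^n]=\sum_ln_l\Res[\dd t_l\wedge\eta;\,t_1^{n_1},\dots,t_l^{n_l+1},\dots,t_r^{n_r}].
\]

\item[(R10)] Let $k\colon X'\to X$ be finite, with $fk$ smooth of relative dimension $r$. For $\nu\in\Gamma(X',\omega_{fk})$, define $\tr_k\nu$ by $\bv_f(\tr_k\nu)=k_*\bv_{fk}(\nu)$. Then $\Res_{X'/Y}[\nu;k^*t]=\Res_{X/Y}[\tr_k\nu;t]$.
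\end{enumerate}
\end{thm}

\subsection{Proofs}
By its definition, the symbol depends only on a neighbourhood of $Z$, and is additive over the connected components of $Z$. By Lemmas~\ref{lem:koszul}(a) and~\ref{lem:flat}, the functional $\lambda_{\mu,t}$ commutes with flat base change.

\subsubsection*{Proof of \textup{(R1)}, \textup{(R3)} and \textup{(R8)}}
The exterior powers of $u$ give a map $K(t)\to K(t')$ that is the identity in degree $0$ and $\det(u)$ in degree $r$. So $k_*[t]=\det(u)[t']$, where $k$ is the inclusion of the zero schemes. This gives (R1).

Formula (R3) follows from Theorem~\ref{thm:restr} and Lemma~\ref{lem:koszul}(b).

Since $f^!\co_Y$ is a shifted line bundle, $\chi_{[f,i]}$ is an isomorphism. So $\mu\mapsto\bv_f(\mu)\cdot[t]$ identifies $i^*\omega_f$ with $h^!\co_Y$. Now (D2) gives (R8).

\subsubsection*{Proof of \textup{(R4)} and \textup{(R10)}}
Let $k\colon X'\to X$ be finite, and let $f\colon X\to Y$ be any map in $\bbG$. Suppose that $t$ and $k^*t$ are frames for their zero schemes, and let $k_0$ be the induced map of zero schemes. The natural map $K(t)\to k_*K(k^*t)$ commutes with $\epsilon$ and $\pi$. Comparing adjoints, we get
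\begin{equation}\label{eq:proj}
k_{0*}(c\cdot[k^*t])=(k_*c)\cdot[t]\qquad(c\in\Hr^n(fk)).
\end{equation}
Taking $c=\bv_{fk}(\nu)$ gives (R10).

For (R4), apply \eqref{eq:proj} to the finite flat map $h\colon Z\to Y$, the functions $s$, and the class $c=\bv_g(\nu)\cdot\bv_f(\mu)\cdot[t]$. We have $h_*c=\bv_g(\Res[\mu;t]\,\nu)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:koszul}(b), we also have $c\cdot[h^*s]=\bv_{gf}(\mu\wedge f^*\nu)\cdot[t,f^*s]$. Pushing forward to $S$ gives (R4).

\subsubsection*{Proof of \textup{(R5)} and \textup{(R6)}}
By flat base change we may assume that $Y=\Spec A$ is strictly henselian local. For (R5) we may also assume that $Y'=\Spec A'$, with $A\to A'$ local. By additivity we may assume that $Z=\Spec C$ is local. Shrinking $X$, we get coordinates $x$.

The residue field of $C$ is purely inseparable over that of $A$, so $Z\times_YZ$ is local. Hence it has an affine neighbourhood $N$ in $Z\times_YX$ on which $\delta_ix$ generates the ideal of the graph $\Gamma_i$. Write $t=u\,\delta_ix$ on $N$, with $u$ a matrix of functions. Let $\theta\in C\otimes_AC$ be the restriction of $\det u$. Apply in turn Theorem~\ref{thm:restr} for the section $\Gamma_i$, then (R1), then flat base change along $h$. This gives
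\begin{equation}\label{eq:tate}
\begin{aligned}
\phi|_Z&=\Res_{N/Z}[\phi\,\dd x;\delta_ix]\\
&=\Res_{N/Z}[\det(u)\phi\,\dd x;t]=(1\otimes\lambda_{\phi\,\dd x,t})(\theta).
\end{aligned}
\end{equation}
By (R8), $\phi\mapsto\lambda_{\phi\,\dd x,t}$ induces a bijection $C\to\Hom_A(C,A)$. By \eqref{eq:tate}, its inverse is $\lambda\mapsto(1\otimes\lambda)(\theta)$. The data $x$, $N$, $u$, $\theta$ pull back to data of the same kind over $A'$. So the inverse commutes with base change, which proves (R5).

Put $\lambda=\lambda_{\dd x,t}$, and write $\theta=\sum a_l\otimes b_l$. Then \eqref{eq:tate} says that $c=\sum a_l\lambda(b_lc)$ for all $c\in C$. Therefore
\[
\Trc_{Z/Y}(c)=\lambda\Bigl(c\sum a_lb_l\Bigr).
\]
Differentiate $t=u\,\delta_ix$ and restrict to the graph. This gives $\dd t=(\sum a_lb_l)\,\dd x$ on $Z$, and (R6) follows.

\subsubsection*{Proof of \textup{(R2)}}
Let $e'\colon e^{-1}(Z)\to Z$ be the induced map. By Theorem~\ref{thm:main} and \eqref{eq:etale},
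\[
\bv_{fe}(e^*\mu)\cdot[e^*t]=\bv_f(\mu)\cdot1_e\cdot e^*[t]=\bv_f(\mu)\cdot[t]\cdot1_{e'} .
\]
Finally $e'_*1_{e'}=\varrho$, by (R6) in relative dimension $0$.

\subsubsection*{Proof of \textup{(R7)}}
Make the flat base change to $\co_Y[T_1,\dots,T_r]/(T_1^{n_1},\dots,T_r^{n_r})$. There $t_l^{n_l}=(t_l-T_l)\sum_{a+b=n_l-1}T_l^at_l^b$. So (R1) gives
\[
\Res[\dd t;t-T]=\sum_{a_l+b_l=n_l-1}T_1^{a_1}\cdots T_r^{a_r}\,\Res_{X/Y}[t_1^{b_1}\cdots t_r^{b_r}\,\dd t;t^n].
\]
Since $\dd t=\dd(t-T)$, the left side is a locally constant integer by (R6). Compare the coefficients of $T_1^{n_1-1}\cdots T_r^{n_r-1}$.

\subsubsection*{Proof of \textup{(R9)}}
As in the proof of (R6), we may assume that $X$ has coordinates $x$. Then $\eta$ is the contraction of $\dd x$ with a relative vector field $\xi$, and $\dd t_l\wedge\eta=\xi(t_l)\,\dd x$.

Over $\co_Y[\varepsilon]/(\varepsilon^2)$, the automorphism $1+\varepsilon\xi$ takes $\dd x$ to $\dd x+\varepsilon\,\dd\eta$, and $t$ to $t+\varepsilon\xi(t)$. It preserves the symbol by (R2). Since $(t_l+\varepsilon\xi(t_l))(t_l-\varepsilon\xi(t_l))=t_l^2$, formula (R1) yields
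\[
\Res[\dd x;t]=\Res\Bigl[\prod_l\bigl(t_l-\varepsilon\xi(t_l)\bigr)\,(\dd x+\varepsilon\,\dd\eta);\,t_1^2,\dots,t_r^2\Bigr].
\]
Take the coefficient of $\varepsilon$ and use (R1) again. The result is
\[
\Res[\dd\eta;t]=\sum_l\Res[\dd t_l\wedge\eta;\,t_1,\dots,t_l^2,\dots,t_r].
\]
Now replace $t$ by $t^n$, and cancel $t_l^{n_l-1}$ in the $l$-th term by (R1). This proves (R9) and completes the proof of Theorem~\ref{thm:res}.\qed

\subsection{Residues along sections}
We finish with the characterisation of $\bv_f$ from \cite[\S5.4]{NS2}, stated in terms of symbols. Given an isomorphism $\psi\colon\omega_f[r]\iso f^!\co_Y$, let $\Res^\psi$ be the symbol formed with $\psi$, or with a flat pull-back of $\psi$, in place of Verdier's isomorphism.

\begin{cor}
We have $\psi=\bv_f$ if and only if the following holds. For every \'etale map $Y'\to Y$, and every section of $X\times_YY'\to Y'$ that is cut out in a neighbourhood by $r$ functions $t$, the symbol $\Res^\psi[\dd t;t^n]$ is $1$ for $n=(1,\dots,1)$ and $0$ otherwise.
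\end{cor}

\begin{proof}
Necessity is (R6) and (R7). Conversely, write $\psi=c\,\bv_f$ with $c$ a unit. The hypothesis and (R1) give
\[
\Res[(c-1)t_1^{b_1}\cdots t_r^{b_r}\,\dd t;t^n]=0\qquad(0\le b_l<n_l).
\]
These monomials span $\co/(t^n)$ over $\co_{Y'}$. By (R8), $c-1$ vanishes on every infinitesimal neighbourhood of the section, and hence near it. Such sections pass through a dense set of points in each fibre of $f$ \cite[\S2.2, Cor.\,13 and Prop.\,14]{BLR}. So $c=1$ on an open set that contains the generic points of all fibres. That set contains every associated point of $X$, and hence $c=1$.
\end{proof}

\end{document}
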